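\documentclass[twoside, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tens}{\otimes}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\hc}{\hat{c}}
\newcommand{\LL}{\mathcal{L}}
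\newcommand{\EE}{\mathcal{E}}

\title[Characteristic classes of central simple algebras]
{Characteristic classes of central simple algebras and invariants of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integral cohomology class of degree $d+1$ on the classifying space of a complex reductive group defines a cohomological invariant of degree $d$. For odd $d$ these are the higher analogues of the Rost invariant. We compute them in every degree for central simple algebras of any degree $n$ and any exponent $m$: they vanish for odd $d$, and for even $d$ they are multiples of a divided power of the Brauer class. It follows that a projective representation of the absolute Galois group of a field containing $\CC$ has no nonzero integral characteristic class of degree greater than $3$, and that no characteristic class gives a nonzero unramified invariant of generic algebras.
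\end{abstract}

\maketitle

\section{Introduction}

All fields in this paper contain $\CC$, and Tate twists are omitted. We write $\Gamma_F$ for the absolute Galois group of $F$. For a connected reductive group $G$ over $\CC$, let $\Inv^{d}(G)$ be the group of normalized cohomological invariants $H^{1}(F,G)\to H^{d}(F,\Q/\Z)$ in the sense of \cite{GMS}.

In low degrees these groups are governed by the topology of the classifying space $BG$. The group $\Inv^{2}(G)$ is $H^{3}(BG,\Z)$, and by the work of Rost, Merkurjev and Laackman--Merkurjev \cite{GMS, MerDeg, LM} the group $\Inv^{3}(G)$ is a quotient of $H^{4}(BG,\Z)$. Which classes survive is a delicate matter already in type A. In \cite{Baek}, Baek showed that the reductive group classifying $n$-tuples of quaternion algebras with split product has a nonzero invariant of degree $3$ exactly when $n\geq 3$, and compared it with torsion in $\operatorname{CH}^2$ of products of conics. He also pointed out that $\gGL_8/\gmu_2$ has no such invariant, although $\gSL_8/\gmu_2$ has one.

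Classes on $BG$ give invariants in every degree. Each $G$-torsor over $F$ is induced by a continuous homomorphism $\rho:\Gamma_F\to G(\CC)$ with finite image \cite{CGR}. For $d\geq 2$ and $c\in H^{d+1}(BG,\Z)$, the class
\[\rho^{*}c\in H^{d+1}(\Gamma_F,\Z)=H^{d}(F,\Q/\Z)\]
depends only on the torsor (Lemma \ref{welldefined}). We obtain a homomorphism
\[r: H^{d+1}(BG,\Z)\to \Inv^{d}(G),\]
and call the invariants in its image \emph{characteristic}. For even $d$ they are the pullbacks of classes in $H^d(BG,\Q/\Z)$. For odd $d$ they are secondary classes of Chern--Simons type.

We consider the groups $\gGL_n/\gmu_m$ with $m\mid n$, whose torsors are the central simple algebras of degree $n$ and exponent dividing $m$. These include $\gGL_n/\gmu_n\simeq\gPGL_n\times\gm$. Their invariants are of interest because a nonzero unramified one would show that the center of the generic algebra is not stably rational. For $\gPGL_n$, Saltman excluded this in degree $3$ \cite{Sal}. The standard invariants are the divided powers $\gamma_j(A)\in H^{2j}(F,\Z/m\Z)$ of the Brauer class \cite{Kahn, Vial}, and Baek and Merkurjev proved that there are no others if $m=2$ and $n\leq 8$ \cite{BM09}. For general $n$ the ring $H^{*}(B\gPGL_n,\Z)$ is itself unknown; see \cite{Vis} for prime $n$. Nevertheless the map $r$ can be computed.

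\begin{theorem*}
Let $m\mid n$, let $G=\gGL_n/\gmu_m$, and let $c\in H^{d+1}(BG,\Z)$ with $d\geq 2$.
\begin{enumerate}
\item If $d$ is odd, then $r(c)=0$.
\item If $d=2j$, then $r(c)$ is an integer multiple of $\gamma_j$. It is zero if $n\mid m^{j-1}$.
\end{enumerate}
In particular, the only characteristic invariants of $\gPGL_n$ are the multiples of the Brauer class.
\end{theorem*}

For $m=1$ this is the vanishing of the higher Chern classes of Galois representations, which goes back to Grothendieck \cite{Gro}. The substance of the theorem is part (1). It cannot be deduced from the topological bundle at the generic point, since a Chern--Simons class also depends on the connection.

We do not determine all invariants of $G$, and the rationality problem remains open. Not every invariant is characteristic: by the theorem, the degree $4$ invariant of $\gPGL_4$ found by Rost, Serre and Tignol \cite{RST} is not. What the theorem shows is that characteristic classes give no obstruction to rationality in any degree (Corollary \ref{unramified}).

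The proof uses no knowledge of generators of $H^*(BG,\Z)$. By the Merkurjev--Suslin theorem, the Brauer class of $A$ lifts to an element $B\in K_2(F)\tens\Q$, which comes from an element $\ell\in K_2(L)$ over a maximal subfield $L$. The regulator turns $\ell$ into a line bundle with connection, and its direct image is a projectively flat bundle $E$ that recovers $A$. We show that the Cheeger--Simons class $\hc_j(E)$ is a multiple of the transfer of the $j$th divided power of $\ell$, with one exception at the prime $2$. Polynomials of a given degree in these classes then lie in a cyclic module on which the curvature is injective, so the flat ones vanish. The main step is a formula for the multiplicative norm of a divided power (Proposition \ref{normformula}).

Sections \ref{characters} and \ref{norms} set up differential characters of function fields and their norms. Section \ref{divided} contains the computations with divided powers, and Section \ref{chern} applies them to $E$. The theorem is proved in Section \ref{proof}, and two consequences are drawn in Section \ref{applications}.

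\section{Differential characters of a function field}\label{characters}

Fix a prime $p$ and put $\Lambda=\Z_{(p)}$. On a smooth manifold $X$, let $\Omega^{\bullet}$ be the de Rham complex of sheaves of complex-valued forms, and let $D(q)$ be the homotopy pullback of
\begin{equation}\label{pullback}
\Lambda\longrightarrow\Omega^{\bullet}\longleftarrow\Omega^{\geq q}.
\end{equation}
The groups $\HH^{q}(X)=H^{q}(X,D(q))$ form the graded-commutative ring of differential characters \cite{CS}. A character has an underlying class in $H^q(X,\Lambda)$ and a curvature, which is a closed $q$-form. The characters with zero curvature are called \emph{flat} and form the group $H^{q-1}(X,\CC/\Lambda)$. Finite coverings have transfers, denoted by $\cor$, which satisfy base change and the projection formula.

Let $H$ be a complex reductive group, possibly disconnected, and let $c\in H^{2j}(BH,\Lambda)$. By Cheeger and Simons \cite[Theorem 2.2 and \S 4]{CS}, there is exactly one natural way to attach to an $H$-bundle with connection a character $\hc$ whose underlying class is given by $c$ and whose curvature is the corresponding Chern--Weil form. For a flat bundle with finite monodromy group $S$, the character $\hc$ is, up to sign, the pullback of
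\[c|_S\in H^{2j}(S,\Lambda)=H^{2j-1}(S,\Q/\Lambda).\]

From now on fields are finitely generated over $\CC$, which is enough for the study of invariants. For such a field $F$, or a finite product of such fields, we define $\HH^q(F)$ and $H^q(F,-)$ as the direct limits of the corresponding groups of $U(\CC)$, where $U$ runs over the dense open subsets of a smooth model. For torsion coefficients this is Galois cohomology. A flat bundle with finite monodromy over some $U(\CC)$ corresponds to a homomorphism from $\Gamma_F$ with finite image.

An element $x\in F^{\times}$ defines $\{x\}\in\HH^1(F)$, with curvature $dx/2\pi i x$. We write $\{x_1,\dots,x_q\}$ for the product of the $\{x_i\}$. The character $\{x,y\}$ is $\hc_1$ of Deligne's line bundle with connection. This bundle is bimultiplicative and satisfies the Steinberg relation \cite{Del}. Thus every $\ell\in K_2(F)$ defines a line bundle with connection $\LL(\ell)$, and we denote its character again by $\ell$. We shall often use the following remark, which holds because $(\CC^{\times})^2$ has no cohomology above degree $2$:
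\begin{equation}\label{torus}
\text{a flat character of degree at least $4$ on $(\CC^{\times})^2$ is zero.}
\end{equation}
For example, $\{x,y\}^2=0$.

\begin{lemma}\label{torsion}
The groups $H^q(F,\Lambda)$ are torsion-free. The torsion subgroup of $\HH^q(F)$ is $H^{q-1}(F,\Q/\Lambda)$. It is divisible and is generated by the elements $\{\zeta,x_1,\dots,x_{q-1}\}$ with $\zeta$ a root of unity. The product of two torsion characters is zero.
\end{lemma}
\begin{proof}
By the norm residue theorem \cite{Voe}, $H^*(F,\Z/p^s\Z)$ is generated by classes of units, and these lift to $H^*(F,\Lambda)$. Hence all Bockstein maps vanish, which gives the first assertion (cf.\ \cite{CTV}). Torsion characters are flat, and $\CC/\Lambda$ is the direct sum of $\Q/\Lambda$ and a $\Q$-vector space. This identifies the torsion subgroup, and the norm residue theorem gives its generators. Finally, the product of a torsion element with an element of a divisible group is zero.
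\end{proof}

\begin{lemma}\label{welldefined}
Let $G$ be connected reductive and let $c\in H^{i}(BG,\Lambda)$ with $i\geq 3$. If $\rho,\rho':\Gamma_F\to G(\CC)$ have finite images and the same class in $H^1(F,G)$, then $\rho^*c=\rho'^*c$.
\end{lemma}
\begin{proof}
The homomorphisms give two flat connections on the same algebraic $G$-bundle over some $U$. If $i$ is odd, then $c$ is torsion, so it is the Bockstein of a class in $H^{i-1}(BG,\Q/\Lambda)$. The pullback of that class depends only on the topological bundle.

Let $i=2j$, and let $f$ be the invariant polynomial attached to $c$. The two characters $\hc$ differ by the image of the Chern--Simons transgression form, which is closed. It suffices to show that its class in $H^{2j-1}(F,\CC)$ vanishes, and this can be checked over a finite extension that trivializes $\rho$ and $\rho'$. There the form is a constant multiple of the pullback, under a morphism to $G$, of the closed invariant form
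\[f(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta]),\]
where $\vartheta$ is the Maurer--Cartan form. As $j\geq 2$, this form vanishes on a maximal torus. It is therefore exact on the big Bruhat cell, which retracts onto the torus, and on all translates of that cell. The translates are a Zariski open cover of $G$, so the pullback is exact on a dense open set.
\end{proof}

Applied at every prime, the lemma shows that $r$ is well defined. Together with Hilbert's Theorem 90 and Lemma \ref{torsion}, it also gives Grothendieck's vanishing.

\begin{corollary}\label{linear}
For a flat vector bundle with finite monodromy, every homogeneous polynomial of degree $j\geq 2$ in the classes $\hc_i$ vanishes in $\HH^{2j}(F)$.
\end{corollary}

\section{Multiplicative norms}\label{norms}

The direct sum over $q$ of the diagrams (\ref{pullback}) is a diagram of sheaves of commutative differential graded algebras. Hence $\bigoplus_q D(q)$ is a sheaf of $E_\infty$-algebras over $\Lambda$, and the usual construction of the Evens norm applies to it.

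Explicitly, let $X'\to X$ be a Galois covering with group $\langle\sigma\rangle$ of order $p$. View $x\in\HH^{2j}(X')$ as a map $\Lambda[-2j]\to R\Gamma(X',D(2j))$. The product of its $p$ conjugates is an equivariant map
\[\Lambda[-2pj]=\Lambda[-2j]^{\tens p}\longrightarrow R\Gamma(X',D(2pj)),\]
with trivial action on the source. The homotopy fixed points of the target are $R\Gamma(X,D(2pj))$, so we obtain $N(x)\in\HH^{2pj}(X)$. The operation $N$ is natural. On underlying classes it is the Evens norm, and on curvatures it is the product of the conjugates.

Call a character \emph{tautological} if it is a $\Lambda$-linear combination of transfers of products of Chern classes $\hc_i$ of bundles with connection. All characters of even degree used below are tautological. For torsion characters this follows from Lemma \ref{torsion}.

Let $M$ be a Galois $F$-algebra with group $\langle\sigma\rangle$ of order $p$, either a field or split, and let $\pi$ be the corresponding covering. Let $y\in\HH^2(F)$ be the class of the flat line bundle given by a faithful character of $\langle\sigma\rangle$. Then $py=0$ and $y_M=0$. In the next lemma, $\sum'$ is a sum over the nonconstant $p$-tuples $(k_0,\dots,k_{p-1})$ of indices, taken up to cyclic rotation.

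\begin{lemma}\label{rules}
The following identities hold for tautological characters.
\begin{enumerate}
\item[(a)] $N(xx')=N(x)N(x')$, and $N(\lambda x)=\lambda^pN(x)$ for $\lambda\in\Lambda$.
\item[(b)] If the $x_k$ have the same degree, then
\[N\Big(\sum_k x_k\Big)=\sum_k N(x_k)+{\sum}'\cor_{M/F}\prod_{i=0}^{p-1}\sigma^i x_{k_i}.\]
\item[(c)] Let $L$ be an \'etale $M$-algebra, let $\Spec K$ be the Weil restriction of $\Spec L$ to $F$, and let $s:L\to K\tens_F M$ be the canonical map. Then
\[N(\cor_{L/M}x)=\cor_{K/F}\,N_{K\tens M/K}(sx).\]
\item[(d)] For a bundle with connection $E$ of rank $e$ over $M$, the total Chern class of $\pi_*E$ is
\[\sum_{k=0}^{e}N(\hc_k(E))\,(1-y^{p-1})^{e-k}+{\sum}'\cor_{M/F}\prod_{i=0}^{p-1}\sigma^i\hc_{k_i}(E).\]
\end{enumerate}
\end{lemma}
\begin{proof}
In ordinary cohomology these are standard: (a)--(c) are the formal properties of the Evens norm (see \cite{Eve, Tam}), and (d) is the formula of Evens and Fulton--MacPherson \cite{Eve, FM}. The bundles and coverings that enter any one of the identities amount to a principal bundle with connection, whose structure group $H$ is built from general linear groups by products and wreath products. Both sides are natural in this bundle and have Chern--Weil curvatures, and their underlying classes agree in $H^*(BH,\Lambda)$. They are equal by the uniqueness of Cheeger--Simons classes.
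\end{proof}

\begin{lemma}\label{normtorsion}
If $\tau\in\HH^{2j}(M)$ is torsion, then $N(\tau)=0$.
\end{lemma}
\begin{proof}
For $j=1$, the class $\tau$ comes from a flat line bundle of finite order. By (d), $N(\tau)$ is $\hc_p$ of its direct image, which vanishes by Corollary \ref{linear}. In general, $\tau$ is a sum of products that have such a class as a factor. Their norms vanish by (a), and the remaining terms in (b) vanish by Lemma \ref{torsion}.
\end{proof}

\section{Divided powers}\label{divided}

We use two facts about a field $K$ containing $\CC$. The norm residue map $K_2(K)\tens\Q/\Z\to\Br(K)$ is an isomorphism \cite{MS}, and every torsion element of $K_2(K)$ is a symbol $\{\zeta,g\}$ with $\zeta$ a root of unity \cite{Sus}. In particular, the torsion subgroup of $K_2(K)$ is divisible.

A \emph{presentation} of $\ell\in K_2(K)$ is an expression $\ell=z_1+\dots+z_s$ as a sum of symbols. It defines characters $\gamma_j(\ell)\in\HH^{2j}(K)$ by
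\[\sum_{j\geq0}\gamma_j(\ell)=\prod_{i}(1+z_i),\]
and we put $\gamma_j=0$ for $j<0$. Since $z_i^2=0$, we have
\begin{equation}\label{binomial}
\gamma_i(\ell)\gamma_j(\ell)=\binom{i+j}{i}\gamma_{i+j}(\ell).
\end{equation}
Unlike the divided powers of \cite{Kahn, Vial} in Galois cohomology, these characters depend on the presentation when $p=2$.

\begin{lemma}\label{change}
Let $\ell,\ell'\in K_2(K)$ be given with presentations, and suppose that $\psi=\ell'-\ell$ is torsion. Then there is $\kappa\in\HH^4(K)$ with $2\kappa=0$ such that
\[\gamma_j(\ell')=\gamma_j(\ell)+\psi\gamma_{j-1}(\ell)+\kappa\gamma_{j-2}(\ell)\quad\text{for all }j.\]
If $p$ is odd, then $\kappa=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{torsion}, the elements $1+\kappa$ with $\kappa\in\HH^4(K)$ and $2\kappa=0$ form a multiplicative group, which is trivial for odd $p$. We have $2\{t\}^2=0$ by graded commutativity, and $\{t\}^3=0$ because it is a flat character of degree $3$ on $\CC^\times$. Hence
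\[(1+\{x,t\})(1+\{x',t\})=(1+\{xx',t\})(1+\{x,t,x',t\}),\]
where the last factor lies in this group. The same holds in the second variable. By Matsumoto's theorem, $\prod(1+z_i)$ defines a homomorphism on $K_2(K)$ modulo this group. As $\psi$ is a symbol, we get $\sum\gamma_j(\ell')=(1+\psi)(1+\kappa)\sum\gamma_j(\ell)$. Finally, $\psi\kappa=0$.
\end{proof}

Fix $B\in K_2(F)\tens\Q$. For an \'etale $F$-algebra $K$, we say that $\ell\in K_2(K)$ \emph{represents} $B$ if its image in $K_2(K)\tens\Q$ is $B_K$. Two representatives differ by a torsion element.

Suppose that $M=F(\theta)$ is a field of degree $p$, with $\theta^p=a\in F$, over which $B$ has a representative. Then the Brauer class of $B$ is split by $M$, so it is the class of $\frac1p\{a,t\}$ for some $t\in F^\times$. Therefore $B$ has a representative of the form
\begin{equation}\label{standard}
\ell_0+\{\theta,t\},\qquad \ell_0\in K_2(F).
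\end{equation}

\begin{proposition}\label{normformula}
Let $M$ be a Galois $F$-algebra of degree $p$, and let $\ell\in K_2(M)$ represent $B$, with any presentation. Let $j\geq 1$ and put
\[\mu=\frac{(pj)!}{p\,(j!)^p}=\frac{(pj-1)!}{(j-1)!\,(j!)^{p-1}}.\]
If $(p,j)\neq(2,1)$, then
\[N(\gamma_j(\ell))=\mu\cor_{M/F}\gamma_{pj}(\ell).\]
If $(p,j)=(2,1)$, the two sides differ by the transfer of an element of $\HH^4(M)$ killed by $2$.
\end{proposition}
\begin{proof}
We first show that the assertion does not depend on $\ell$ or on its presentation. Write $\gamma_i=\gamma_i(\ell)$. By Lemma \ref{change}, another choice replaces $\gamma_j$ by $\gamma_j+\tau$, where $\tau=\psi\gamma_{j-1}+\kappa\gamma_{j-2}$. The same lemma shows that $\sigma^i\gamma_j-\gamma_j$ is torsion. By Lemmas \ref{torsion}, \ref{rules}(b) and \ref{normtorsion}, the left side changes by
\[\cor(\tau\gamma_j^{p-1})=\mu\cor(\psi\gamma_{pj-1})+\nu\cor(\kappa\gamma_{pj-2}).\]
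Here the last term occurs only for $p=2$, and then $\nu=\binom{2j-2}{j}$. The right side changes by the same expression with $\mu$ in place of $\nu$. For $p=2$ we have $\mu-\nu=\binom{2j-2}{j-1}$, which is even if $j\geq 2$. For $(p,j)=(2,1)$ the discrepancy is $\cor\kappa$, as allowed.

If $M$ is split, we may therefore take $\ell$ and its presentation from $F$. Then $N(\gamma_j)=\gamma_j^p=p\mu\gamma_{pj}$, as required.

If $M$ is a field, take $\ell=z_0+z_1+\dots+z_s$ as in (\ref{standard}), where $z_0=\{\theta,t\}$ and the other $z_i$ are symbols over $F$. By (\ref{torus}),
\[N(z_0)=0\qquad\text{and}\qquad \sigma^kz_i\cdot\sigma^{k'}z_i=0\quad\text{for all }i,k,k'.\]
For $i\geq 1$, Lemma \ref{rules}(d) gives
\[N(z_i)=\hc_p(\LL(z_i)\tens\pi_*1)=\prod_{k=0}^{p-1}(z_i+ky).\]
This is $0$ for odd $p$, and it is the torsion element $yz_i$ for $p=2$.

Now $\gamma_j$ is the sum of the monomials $z_I=\prod_{i\in I}z_i$ with $|I|=j$. Expand $N(\gamma_j)$ by Lemma \ref{rules}(b). The terms $N(z_I)$ vanish unless $(p,j)=(2,1)$. In that case their sum is
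\[y\ell_0=\{a,-1\}\ell_0=\cor(\{\theta,-1\}\ell_0),\]
which is of the allowed form. A tuple $(I_0,\dots,I_{p-1})$ contributes to $\sum'$ only if its sets are pairwise disjoint. After a rotation we may assume that the index $0$ lies in none of $I_1,\dots,I_{p-1}$. The contribution is then $\cor z_J$, where $J$ is the union of the sets. Each $J$ with $pj$ elements arises from exactly $\mu$ tuples up to rotation.
\end{proof}

Now let $L/F$ be a finite field extension, and let $\ell\in K_2(L)$ represent $B$. Fix a presentation of $\ell$, and use its image for every image of $\ell$. Put
\[\xi_j=\cor_{L/F}\gamma_j(\ell)\in\HH^{2j}(F),\qquad j\geq 1.\]

\begin{lemma}\label{products}
Let $K$ be an \'etale $F$-algebra with $F$-homomorphisms $s_1,\dots,s_q:L\to K$. If $p=2$, assume that $q=2$, that $K$ is a direct factor of $L\tens_FL$ stable under the switch, and that $s_1,s_2$ are the two canonical maps. Then, for $j=j_1+\dots+j_q\geq1$,
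\[\cor_{K/F}\prod_{i}\gamma_{j_i}(s_i\ell)\in\Lambda\xi_j.\]
In particular, $\xi_i\xi_j\in\Lambda\xi_{i+j}$.
\end{lemma}
\begin{proof}
Put $\psi_i=s_i\ell-s_1\ell$. By Lemma \ref{change} and (\ref{binomial}), the product is an integral combination of the elements $\gamma_j(s_i\ell)$ and $\psi_i\gamma_{j-1}(s_1\ell)$. Indeed, the terms $\kappa\gamma_{j-2}$ can be eliminated by the formula of Lemma \ref{change} in degree $j$. The transfer of $\gamma_j(s_i\ell)$ is a multiple of $\xi_j$. For odd $p$ we have $\psi_i\gamma_{j-1}(s_1\ell)=\gamma_j(s_i\ell)-\gamma_j(s_1\ell)$, and we are done.

For $p=2$, put $w=\gamma_{j-1}(s_1\ell)$. We show that $\cor_{K/F}(\psi_2w)=0$. On the diagonal factor $\psi_2=0$. The rest of $K$ is a product of quadratic \'etale algebras $M'/F'$ over fields $F'$, on which the switch acts as the nontrivial automorphism $\sigma$. On $M'$ we have $\psi_2=(\sigma-1)s_1\ell$, and $\sigma w-w$ is torsion. If $\chi$ is torsion, then
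\[\cor_{M'/F'}((\sigma\chi-\chi)w)=\cor_{M'/F'}(\chi(\sigma w-w))=0.\]
So we may replace $s_1\ell$ by any other representative of $B$; this changes $w$ only by torsion. If $M'$ is split, we choose a $\sigma$-invariant one. Otherwise we choose (\ref{standard}), and the transfer to $F'$ becomes
\[\{-1,t\}\big(2\gamma_{j-1}(\ell_0)+\{-a,t\}\gamma_{j-2}(\ell_0)\big).\]
This is zero, because $\{-1\}$ and $\{t\}^2$ are both killed by $2$.
\end{proof}

\section{Chern classes of a central simple algebra}\label{chern}

In this section $m>1$ is a power of $p$ dividing $n$, and $G=\gGL_n/\gmu_m$. We use the homomorphism
\[\varphi:\gGL_n\times\gm\to G,\qquad (g,t)\mapsto g\,t^{-1/m}.\]

Let $A$ be an algebra of degree $n$ and exponent dividing $m$ over $F$. Choose $b\in K_2(F)$ such that $B=b/m$ lifts the Brauer class of $A$, and let $\omega$ be $1/m$ times the curvature of $b$. Let $L$ be a maximal subfield of the division algebra underlying $A$. After replacing $F$ by a finite extension of degree prime to $p$, we may assume that there is a tower
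\[F=L_0\subset L_1\subset\dots\subset L_k=L\]
of cyclic extensions of degree $p$. Since $L$ splits $A$ and the torsion of $K_2(L)$ is divisible, there is $\ell\in K_2(L)$ with
\[m\ell=b_L.\]
If $p=2$ and $L\neq F$, write $L=L_{k-1}(\theta)$ with $\theta^2\in L_{k-1}$ and put $\eta=\{\theta,-1\}$. Otherwise put $\eta=0$. Let $E$ be the direct image of $\LL(\ell+\eta)$ from $L$ to $F$, and let $\widetilde{E}$ be the direct sum of $n/[L:F]$ copies of $E$.

\begin{lemma}\label{realization}
The $G$-bundle induced by $(\widetilde{E},\LL(b))$ through $\varphi$ is flat with finite monodromy, and the corresponding torsor over $F$ is $A$.
\end{lemma}
\begin{proof}
Over a Galois closure of $L$, the bundle reduces to the diagonal torus of $G$. Every character of this torus gives a line bundle $\LL(\psi)$ with $\psi$ torsion. This proves the first assertion.

The curvature of $\widetilde{E}$ is the scalar form $\omega$. Subtracting local primitives of $\omega$ from the connection gives local flat lifts of the projective bundle. Comparing them on overlaps shows that the obstruction to a global flat lift is the image of $[\omega]$ in $H^2(F,\CC/\Z)$. Here we fix the sign of the norm residue map accordingly. This image is the Brauer class of $A$. Since $H^2(F,\Q/\Z)$ injects into $H^2(F,\CC/\Z)$, and a $G$-torsor is determined by its Brauer class, the lemma follows.
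\end{proof}

For odd $p$, put $\EE(F)=0$. For $p=2$, let $\EE(F)\subset\HH^4(F)$ be generated by the elements $\cor_{K/F}\kappa$, where $K/F$ is a finite extension over which $B$ has a representative and $2\kappa=0$. If $p=2$ and $L\neq F$, then over such a field $K$ the classes $b$ and $\xi_j$ are divisible by $2$ modulo torsion. Indeed, if $\ell'$ represents $B$ over $K$, they are congruent to $m\ell'$ and $[L:F]\gamma_j(\ell')$ by Lemma \ref{change}. The projection formula and Lemma \ref{torsion} now give, for every $p$ and $L\neq F$,
\begin{equation}\label{annihilate}
\EE(F)\cdot\xi_j=0,\qquad\EE(F)\cdot b=0,\qquad\EE(F)\cdot\EE(F)=0.
\end{equation}

\begin{proposition}\label{chernclasses}
We have $\hc_j(E)\in\Lambda\xi_j$ for $j\geq1$, $j\neq 2$, and $\hc_2(E)\in\Lambda\xi_2+\EE(F)$.
\end{proposition}
\begin{proof}
We use induction on $k$. For $k=0$ there is nothing to prove. For $p=2$ and $k=1$, Lemma \ref{rules}(d) gives
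\[\hc_1(E)=\cor(\ell+\eta)+y=\xi_1,\qquad\hc_2(E)=N(\ell+\eta).\]
The second class lies in $\xi_2+\EE(F)$, by Proposition \ref{normformula} and because $\gamma_2(\ell+\eta)-\gamma_2(\ell)$ is killed by $2$.

In the remaining cases put $M=L_1$. Let $E'$ be the direct image of $\LL(\ell+\eta)$ to $M$, of rank $e=[L:M]$, and write
\[c'_j=\hc_j(E'),\qquad\xi'_j=\cor_{L/M}\gamma_j(\ell).\]
The induction hypothesis applies to the $c'_j$. If $p=2$, then $e$ is even, so (\ref{annihilate}) holds over $M$. The group $\EE(M)$ is stable under $\sigma$, so it also annihilates $\sigma\xi'_j$. We examine the three kinds of terms in Lemma \ref{rules}(d) for $E=\pi_*E'$.

\emph{The transfers.} A term with only one positive index is $\cor_{M/F}c'_j$, which has the required form. In a term with at least two positive indices, the contributions of $\EE(M)$ vanish. What remains is a multiple of the transfer of a product of classes $\sigma^i\xi'_{k_i}$. By base change, this is a transfer of the kind considered in Lemma \ref{products}. For $p=2$, the algebra $K$ is the factor of $L\tens_FL$ on which the two embeddings of $M$ differ, and it is stable under the switch. Hence a term of degree $j$ lies in $\Lambda\xi_j$.

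\emph{The norms.} Let $j\geq1$. By Lemmas \ref{rules}(a), (b) and \ref{normtorsion}, together with (\ref{annihilate}), we have $N(c'_j)\in\Lambda N(\xi'_j)$. By Lemma \ref{rules}(c) and Proposition \ref{normformula}, applied over each field factor of $K$,
\[N(\xi'_j)=\cor_{K/F}N_{K\tens M/K}\big(\gamma_j(s\ell)\big)=\mu\cor_{K\tens M/F}\gamma_{pj}(s\ell)\in\Lambda\xi_{pj}.\]
For $(p,j)=(2,1)$ the second equality holds modulo $\EE(F)$.

\emph{The terms involving $y$.} We have $y^2=0$, so there are none for odd $p$. For $p=2$ they are $(e-j)\,y\,N(c'_j)$. The term with $j=0$ vanishes since $e$ is even. The others vanish by the previous step, because $y_L=0$ and $y\cdot\EE(F)=0$.
\end{proof}

\begin{corollary}\label{cyclic}
Suppose that $L\neq F$ and $j\geq2$, and that $j\geq3$ if $p=2$. Give $b$ degree $1$ and $\hc_i(\widetilde E)$ degree $i$. Then every monomial of degree $j$ in these classes, other than $b^j$, lies in $\Lambda\xi_j$.
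\end{corollary}
\begin{proof}
The classes $\hc_i(\widetilde E)$ are polynomials in the $\hc_i(E)$. By the projection formula and (\ref{binomial}),
\[b\,\xi_i=\cor_{L/F}(m\ell\,\gamma_i(\ell))=m(i+1)\xi_{i+1}.\]
Now apply Proposition \ref{chernclasses}, Lemma \ref{products} and (\ref{annihilate}).
\end{proof}

\section{Proof of theorem}\label{proof}

We treat the $p$-primary component of $r(c)$, for each prime $p$. It can be computed after any finite extension of degree prime to $p$. Over a suitable such extension a given algebra has $p$-primary exponent, so its torsor lifts to $\gGL_n/\gmu_{m'}$, where $m'$ is the $p$-part of $m$. We may therefore assume that $m$ is a power of $p$. If $m=1$ all torsors are trivial, so we assume $m>1$ and use the notation of Section \ref{chern}.

\smallskip
{\it Case}: $d=2j-1$ with $j\geq2$. Let $x_1,\dots,x_n$ be the standard characters of the diagonal torus of $\gGL_n$, and let $I$ be the lattice spanned by their differences. The character lattice of the diagonal torus of $G$ is $I\oplus\Z u$, where $u=mx_1$. The restriction of $c$ to this torus is a symmetric polynomial $f$, which we write as
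\[f\equiv\lambda u^j+u^{j-1}v\pmod{I^2},\qquad\lambda\in\Lambda,\quad v\in I\tens\Lambda.\]
The symmetry of $f$ implies that the linear form $j\lambda u+v$ is symmetric. It is therefore a multiple of $x_1+\dots+x_n$, and so
\begin{equation}\label{lambda}
j\lambda m\in n\Lambda.
\end{equation}

We first reduce to the case $\lambda=0$. Recall that $\binom{D}{p^s}$ and $D/p^s$ have the same $p$-adic valuation whenever $p^s\mid D$. The $m$th exterior power of $\CC^n$ is a representation of $G$. Its weights are congruent to $u$ modulo $I$, and its dimension has the same valuation as $n/m$. Write $j=p^sj'$ with $p\nmid j'$. Let $V$ be the sum of the least positive number of copies of this representation such that $p^s\mid\dim V$.

The elementary symmetric function of degree $p^s$ in the $j'$th powers of the weights of $V$ is a polynomial of degree $j$ in the Chern classes of $V$. Its coefficient of $u^j$ is $\binom{\dim V}{p^s}$, which has valuation $\max(0,v_p(n/m)-s)$. By (\ref{lambda}), we can subtract a $\Lambda$-multiple of this class from $c$ to make $\lambda=0$. By Corollary \ref{linear}, this does not change $r(c)$.

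The class $\varphi^*c$ is a polynomial $P(c_1,\dots,c_n,b)$ in the Chern classes of the two factors, and it is determined by $f$. Its coefficient of $b^j$ is $\pm\lambda=0$. By Lemma \ref{realization} and the naturality of Cheeger--Simons classes,
\begin{equation}\label{value}
r(c)(A)=\pm P\big(\hc_1(\widetilde E),\dots,\hc_n(\widetilde E),b\big)\quad\text{in }H^{2j-1}(F,\Q/\Lambda)\subset\HH^{2j}(F).
\end{equation}

Suppose first that $p=j=2$. As $\lambda=0$, the form $v\in I\tens\Lambda$ is symmetric, hence zero. Thus $f$ is a rational multiple of $\sum_{i<k}(x_i-x_k)^2$, which is the second Chern class of the adjoint representation up to sign. The coefficient $n-1$ of $x_1^2$ in this sum is odd, so the multiple lies in $\Lambda$. By Corollary \ref{linear} we may assume that $f=0$, and then (\ref{value}) gives $r(c)=0$.

In all other cases we may assume that $A$ is not split. We may also adjoin independent variables $s_1,t_1,\dots,s_j,t_j$ to $F$, since this is injective on Galois cohomology, and add $m\sum\{s_i,t_i\}$ to $b$. This does not change $A$ and ensures that the form $\omega^j$ is nonzero. By (\ref{value}) and Corollary \ref{cyclic}, we have $r(c)(A)=\lambda'\xi_j$ for some $\lambda'\in\Lambda$. The left side is flat, whereas $\xi_j$ has the nonzero curvature $[L:F]\,\omega^j/j!$. Hence $\lambda'=0$, which proves (1).

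\smallskip
{\it Case}: $d=2j$. The class $c$ is torsion, so it is the Bockstein of some $x\in H^{2j}(BG,\Q/\Lambda)$. Then $r(c)(A)$ is the value of $x$ on the topological $G$-bundle. The class $\varphi^*x$ is a polynomial in $c_1,\dots,c_n,b$ with coefficients in $\Q/\Lambda$; we lift these coefficients to $\Q$. In rational cohomology $c_i(\widetilde E)=\binom ni\omega^i$ and $b=m\omega$. Hence there is $a\in\Q$, independent of $F$, $A$ and $b$, such that
\begin{equation}\label{even}
r(c)(A)=a\,\omega^j/j!\quad\text{in }H^{2j}(F,\Q)/H^{2j}(F,\Lambda).
\end{equation}

For divisors $m_1,\dots,m_j$ of $m$ whose product divides $n$, consider
\begin{equation}\label{test}
F=\CC(s_1,t_1,\dots,s_j,t_j),\qquad B=\sum_{i=1}^j\frac{\{s_i,t_i\}}{m_i}.
\end{equation}
Taking residues shows that (\ref{even}) vanishes for this algebra if and only if $a\in m_1\cdots m_j\Lambda$. If $m_j=1$, it does vanish: we can drop the last term of $B$ without changing $A$, and then $\omega^j=0$. Therefore
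\[a\in\gcd(m^{j-1},n)\Lambda.\]

The class of $m^{j-1}\omega^j/j!$ is the divided power $\gamma_j(A)$. The class $n\,\omega^j/j!$ is a multiple of the underlying class of $\xi_j$, so it lies in $H^{2j}(F,\Lambda)$. (This is the generic form of the $B$-field integrality used in the period--index problem; cf.\ \cite{dJP}.) Thus $r(c)$ is a multiple of $\gamma_j$, and it is zero when $n\mid m^{j-1}$. Combining the primes proves (2).\qed

\section{Projective representations and unramified invariants}\label{applications}

For $\gPGL_n$ the theorem can be stated in terms of Galois groups alone. In Serre's terminology, the higher characteristic classes of a projective representation of a finite group are negligible over fields containing $\CC$.

\begin{corollary}
Let $F$ be any field containing $\CC$, and let $\rho:\Gamma_F\to\gPGL_n(\CC)$ be a continuous homomorphism. Then
\[\rho^*:H^i(B\gPGL_n,\Z)\to H^i(\Gamma_F,\Z)\]
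is zero for every $i\geq4$.
\end{corollary}
\begin{proof}
The image of $\rho$ is finite, so $\rho$ is defined over a finitely generated subfield. As $\gPGL_n$ is a direct factor of $\gGL_n/\gmu_n$, the theorem applies with $m=n$.
\end{proof}

The unramified invariants of $\gGL_n/\gmu_m$ form the unramified cohomology of the center of the generic algebra of degree $n$ and exponent $m$.

\begin{corollary}\label{unramified}
A nonzero characteristic invariant of $\gGL_n/\gmu_m$ takes a nonzero value on a matrix algebra over a tensor product of symbol algebras, defined over a rational function field. In particular, every unramified characteristic invariant is zero.
\end{corollary}
\begin{proof}
By the theorem the degree is even, say $2j$. Choose a prime $p$ at which the invariant is nonzero. Both $m^j\omega^j/j!$ and $n\,\omega^j/j!$ are integral, so the number $a$ in (\ref{even}) does not lie in $\gcd(m^j,n)\Lambda$. The invariant is therefore nonzero on the algebra (\ref{test}), where we take $m_1\cdots m_j$ to be the $p$-part of $\gcd(m^j,n)$. On the other hand, an unramified class of positive degree over a rational function field over $\CC$ is zero.
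\end{proof}

\end{document}
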